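\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{optimization}[theorem]{Optimization Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lb}{\mathrm{LB}}
\newcommand{\sr}{\mathrm{SR}}
\newcommand{\gain}{\mathrm{Gain}}
\newcommand{\goff}{\gamma_{\mathrm{off}}}

\begin{document}

\title{Display Ads Optimization with Surplus Supply via Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of a publisher who divides its impressions online between guaranteed contracts, which carry under-delivery penalties, and an Ad Exchange with a known bid distribution. Abolhassani, Esfandiari, Nazari, Sivan, Teng and Thomas proved that when the supply covers the contracts $f$ times over and demands are large, a deterministic threshold algorithm has the optimal competitive ratio. Their proof solves one linear program for the algorithm and another for a hard instance, and then matches the two resulting non-linear programs.

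We give a short, self-contained proof of this theorem, for every $f\ge 1$ and every bid distribution in their model. We view the algorithm as posting an explicit price for each impression. The guarantee is then a telescoping sum, and tightness follows by multiplying one capacity constraint by the opening price. The proof also gives the optimal thresholds and the competitive ratio in closed form, with explicit error terms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A web publisher has two uses for a page view. It can count the view towards a contract signed in advance, or it can sell the view on the spot in an Ad Exchange (AdEx). A sale brings revenue now, but may leave a contract short later. Abolhassani et al.~\cite{AEN22} determined the best way to resolve this tradeoff as a function of the publisher's spare inventory. The purpose of this paper is to give a simpler proof of their result.

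\paragraph{Basic setting and preliminaries.} The model is that of~\cite{AEN22}. Each advertiser $a\in A$ demands $n_a$ impressions, and $N=\sum_a n_a$. Every undelivered impression costs a penalty $c>0$. An adversary fixes a sequence of queries, each adjacent to some of the advertisers. When a query arrives, the publisher sees its neighbors and an AdEx bid $r$, drawn independently from a known distribution $D$. It must either sell the query for $r$ or assign it to a neighbor with unmet demand. The \emph{reward} is the AdEx revenue minus the penalties. As in~\cite{AEN22}, the support of $D$ is $0=r_1<\dots<r_d\le c$.\footnote{The conditions $r_1=0$ and $r_d\le c$ are normalizations. One can subtract $r_1$ from $c$ and from all bids, and lower to $c$ any larger bid, since such a query should always be sold. Both steps shift the reward by a term that does not depend on the allocation.}

Selling every query is a convenient baseline. Relative to it, giving a query to a contract adds $V=c-r$ to the reward. We call $V$ the \emph{value} of the query, and write $\gain$ for the total value of the queries given to contracts. The possible values are $0\le v_1<\dots<v_d=c$, where $v_u=c-r_{d+1-u}$. We set $p_u=\Pr[V=v_u]>0$ and $Q_u=\Pr[V\ge v_u]$. Throughout, $z^+=\max(z,0)$ and $\ln^+z=\ln\max(z,1)$.

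\paragraph{Supply factor.} The publisher knows a number $f\ge1$ such that exactly $fN$ queries arrive, and they can be divided offline so that each advertiser $a$ gets $fn_a$ adjacent queries. We allow this division to be fractional. Thus there are weights $y_{ia}\ge0$, positive only if query $i$ is adjacent to $a$, with
\begin{equation}\label{eqn:supply}
\sum_a y_{ia}=1\quad\text{for all } i,\qquad\qquad \sum_i y_{ia}=fn_a\quad\text{for all } a.
\end{equation}
The expected reward of any algorithm is then $bN+\E[\gain]$, where $b=f\,\E[r]-c$. Let $\opt$ be the expected reward of the best allocation in hindsight. The \emph{competitive ratio} of an algorithm is the infimum of its expected reward divided by $\opt$, over instances with all $n_a\ge n$, in the limit $n\to\infty$.

\subsection{Our Results}

The \emph{satisfaction ratio} $\sr(a)$ is the fraction of $a$'s demand delivered so far. Algorithm~\ref{alg:general} is the algorithm of~\cite{AEN22}. That paper defines the thresholds by a non-linear program, which we restate as Optimization Problem~\ref{def:lb}.

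\begin{algorithm}[htb]
\caption{The threshold algorithm of~\cite{AEN22}}
\label{alg:general}\small
\textbf{Input:} Thresholds $0=s_0\le s_1\le\dots\le s_d=1$.\\
\For{each arriving query, with bid $r$}{
Take a neighbor $a$ that minimizes $\sr(a)$, breaking ties in a fixed order.\\
\eIf{$\sr(a)\in[s_{u-1},s_u)$ and $r\le r_{d+1-u}$ for some $u$}{Give the query to $a$.}{Sell the query to AdEx.}
}
\end{algorithm}

We prove the main theorem of~\cite{AEN22} (Theorem~3.5 of the arXiv version, together with its hardness part, Theorem~3.7) in the following explicit form.

\begin{theorem}\label{thm:main}
Fix $f\ge1$, $c$ and $D$. Let $\lambda$ solve $f\,\E[\ln^+(V/\lambda)]=1$, and let $\gamma=f\,\E[(V-\lambda)^+]$.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:general}, with the thresholds determined by Optimization Problem~\ref{def:lb}, has expected reward at least $(b+\gamma)N-c|A|$ on every instance.
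\item[(b)] Let $m$, $n$ and $fn$ be positive integers. Every randomized online algorithm has expected reward at most $(b+\gamma)N+\gamma N/m$ on some instance with $m$ advertisers of demand $n$.
\item[(c)] If $f>1$ and $d>1$, the algorithm in (a) has the optimal competitive ratio among all randomized online algorithms.
\end{enumerate}
\end{theorem}

When $f=1$ or $d=1$, the offline reward is zero and the ratio is undefined. Parts (a) and (b) show that in these cases too, the algorithm has the best worst-case reward up to $o(N)$.

\paragraph{Overview of analysis techniques.} We let an advertiser with satisfaction ratio $x$ post a price $\phi(x)$. A query goes to its cheapest neighbor if its value exceeds that neighbor's price. The gain then splits into the revenue of the advertisers and the utility of the queries. An advertiser that ends with a high satisfaction ratio has collected a lot of revenue. One that ends with a low ratio was cheap throughout, so its $fn_a$ offline queries had high expected utility. We choose $\phi$ so that the two amounts always add up to $\gamma n_a$, apart from rounding.

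For comparison, the proof in~\cite{AEN22} discretizes the satisfaction ratios, bounds the algorithm by a factor-revealing LP, and solves this LP by an exchange argument. It bounds all algorithms by a second LP, finds the structure of its optimum by two more exchange arguments, and converts that structure back into thresholds. The common optimum remains implicit, and is approximated by a dynamic program. We need none of these steps, because we compare both bounds directly with the number $\gamma$. The non-linear program appears here only so that we can check that our thresholds are the ones it prescribes.

\paragraph{Extensions.} Abolhassani et al.\ left open the case of advertiser-dependent penalties with a general bid distribution. Our accounting treats each advertiser separately, so it also gives the optimal worst-case reward in that case, when no bid exceeds a penalty (Appendix~\ref{app:penalties}).

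\paragraph{Comparison to closely related work.} The only earlier proof of the theorem that we know is the one in~\cite{AEN22}. From that paper we take the algorithm and the hard instance, which adapts the upper triangular graph of Karp et al.~\cite{KVV90}. We also take the idea of using only the capacity of the last advertiser in that instance. Formula~\eqref{eqn:lb} and Lemma~\ref{lem:opt} are versions of its Claim~3.10 and Theorem~D.1, and we prove both here.

The method is a standard one in online matching. The split into revenue and utility is the primal-dual analysis of Buchbinder et al.~\cite{BJN07} and Devanur et al.~\cite{DJK13}, in the economic language of Eden et al.~\cite{EFFS21}. Feldman et al.~\cite{FGL15} use the same split with independent random values. Checking one inequality per advertiser is a feature of the LP-free certificates surveyed by Niazadeh and Udwani~\cite{NU26}. Prices that equalize the guarantee over all final loads appear, among other places, in Devanur and Jain~\cite{DJ12} for concave returns, in Ma and Simchi-Levi~\cite{MS20} for items with several prices, and in Kang and Udwani~\cite{KU26} for flexible budgets. Our contribution is the price function for the present model, and the observation that its opening price $\lambda$ also settles both the hard instance and the threshold program.

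In a different direction, Banerjee et al.~\cite{BDK26} use majorization to show that water-filling is minimax optimal for a wide class of objectives. In their model every arrival is fully allocated and only the final loads matter, so the decision of when to sell does not arise. We use no result of these papers as a black box.

\section{Optimal Algorithm for an Arbitrary Ad Exchange Distribution}
\label{sec:general}

We first define the prices and prove the guarantee. We then check that they give the prescribed thresholds, and finally show that no algorithm does better.

\subsection{The Algorithm as a Posted Price}
\label{sec:price}

For $v>0$, let
\begin{equation}\label{eqn:UL}
U(v)=\E[(V-v)^+]=\int_v^\infty\Pr[V>z]\,dz,\qquad
L(v)=f\,\E\Big[\ln^+\frac Vv\Big]=f\int_v^\infty\frac{\Pr[V>z]}{z}\,dz.
\end{equation}
Here $U(v)$ is the expected utility of a query that faces price $v$, and it is non-increasing in $v$. Since $\Pr[V>z]\ge p_d>0$ for $z<c$, the function $L$ decreases continuously and strictly from $L(0):=\infty$ to $L(c)=0$.

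\begin{definition}[Prices and thresholds]\label{def:price}
For $x\in[0,1]$, the price $\phi(x)\in(0,c]$ is the solution of $L(\phi(x))=1-x$. For $u=1,\dots,d$, let $s_u^*=(1-L(v_u))^+$.
\end{definition}

The price increases from $\phi(0)=\lambda$ to $\phi(1)=c$, and $\gamma=fU(\lambda)$. Comparing the two integrals in~\eqref{eqn:UL} gives, for $0\le x\le x'\le1$,
\begin{equation}\label{eqn:step}
fU(\phi(x))-fU(\phi(x'))=f\int_{\phi(x)}^{\phi(x')}\Pr[V>z]\,dz
\le\phi(x')\big(L(\phi(x))-L(\phi(x'))\big)=(x'-x)\,\phi(x').
\end{equation}

\begin{theorem}\label{thm:positive}
With thresholds $s^*$, Algorithm~\ref{alg:general} has $\E[\gain]\ge\gamma N-c|A|$ on every instance.
\end{theorem}

\begin{proof}
Let $V_i$ be the value of query $i$, and let $x_i$ be the lowest satisfaction ratio among its neighbors when it arrives. If $V_i=v_u$, the algorithm gives the query to a contract exactly when $x_i<s_u^*$. This is equivalent to $L(V_i)<1-x_i$, that is, to $V_i>\phi(x_i)$.

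Let $k_a$ be the final number of impressions of $a$. Splitting each accepted value into price and utility gives
\begin{equation}\label{eqn:split}
\gain=\sum_a\sum_{j=0}^{k_a-1}\phi(j/n_a)+\sum_i\big(V_i-\phi(x_i)\big)^+.
\end{equation}
The ratio $x_i$ depends only on earlier bids, so the $i$-th utility has the same expectation as $U(\phi(x_i))$. In every run, $x_i\le k_a/n_a$ for each neighbor $a$ of $i$. Hence, by~\eqref{eqn:supply},
\[
\sum_iU(\phi(x_i))\ge\sum_i\sum_ay_{ia}\,U(\phi(k_a/n_a))=\sum_afn_a\,U(\phi(k_a/n_a)).
\]
Therefore
\[
\E[\gain]\ge\sum_a\E\bigg[\sum_{j=0}^{k_a-1}\phi(j/n_a)+fn_a\,U(\phi(k_a/n_a))\bigg].
\]
Now apply~\eqref{eqn:step} with $x=(j-1)/n_a$ and $x'=j/n_a$, multiply by $n_a$, and sum over $j=1,\dots,k_a$. The left side telescopes, and we get
\begin{equation}\label{eqn:telescope}
\gamma n_a-fn_a\,U(\phi(k_a/n_a))\le\sum_{j=1}^{k_a}\phi(j/n_a)\le c+\sum_{j=0}^{k_a-1}\phi(j/n_a).
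\end{equation}
So the bracket for $a$ is at least $\gamma n_a-c$, whatever the value of $k_a$.
\end{proof}

\subsection{Computing the Thresholds}
\label{sec:thresholds}

In our notation, the program that defines the thresholds in~\cite[Optimization Problem~3.4]{AEN22} is the following. The integer $t$ is the discretization parameter of that paper, which is sent to infinity there. (Appendix~\ref{app:finite} covers thresholds computed with a large finite $t$.)

\begin{optimization}\label{def:lb}
Find $0=s_0\le s_1\le\dots\le s_d=1$ that maximize $\lb(s)=\lim_{t\to\infty}\lb_t(s)$, where
\[
\lb_t(s)=bN+\sum_{u=1}^d\E[V\mid V\ge v_u]\sum_{s_{u-1}t<j\le s_ut}\beta_j,
\]
with $\beta_1=N/t$ and $\beta_{j+1}=\big(1-\frac1{tfQ_u}\big)\beta_j$ for $s_{u-1}t<j\le s_ut$.
\end{optimization}

\begin{claim}\label{claim:thresholds}
The unique solution of Optimization Problem~\ref{def:lb} is $s^*$.
\end{claim}

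\begin{proof}
Substitute $\tau_u=\sum_{j=1}^u(s_j-s_{j-1})/(fQ_j)$, with $\tau_0=0$. The inverse substitution is
\begin{equation}\label{eqn:inverse}
s_u=f\sum_{j=1}^uQ_j(\tau_j-\tau_{j-1})=f\sum_{j=1}^dp_j\min(\tau_j,\tau_u),
\end{equation}
so the constraints become $0\le\tau_1\le\dots\le\tau_d$ and $f\sum_jp_j\tau_j=1$. The $u$-th inner sum in $\lb_t$ is geometric, and tends to $fNQ_u(e^{-\tau_{u-1}}-e^{-\tau_u})$ uniformly in $s$. Since $Q_u\,\E[V\mid V\ge v_u]=\sum_{j\ge u}p_jv_j$, exchanging the order of summation gives
\begin{equation}\label{eqn:lb}
\lb(s)=bN+fN\sum_{j=1}^dp_jv_j(1-e^{-\tau_j}).
\end{equation}
As $\sum_jp_j\tau_j$ is fixed, maximizing~\eqref{eqn:lb} is the same as minimizing $\sum_jp_j(v_je^{-\tau_j}+\lambda\tau_j)$. Over $\tau_j\ge0$, the $j$-th term has the unique minimizer $\tau_j=\ln^+(v_j/\lambda)$. These minimizers are non-decreasing in $j$ and satisfy $f\sum_jp_j\tau_j=L(\lambda)=1$, so they form the unique optimum. By~\eqref{eqn:inverse}, we have $s_u=0$ if $v_u\le\lambda$, and otherwise $s_u=1-f\sum_jp_j(\tau_j-\tau_u)^+=1-L(v_u)$. In both cases $s_u=s_u^*$.
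\end{proof}

Theorem~\ref{thm:positive} and Claim~\ref{claim:thresholds} prove Theorem~\ref{thm:main}(a).

\paragraph{Useful insights.} By~\eqref{eqn:UL}, all thresholds come from one backward pass:
\[
s_d^*=1,\qquad s_{u-1}^*=\Big(s_u^*-fQ_u\ln\frac{v_u}{v_{u-1}}\Big)^+\quad\text{for }u=d,\dots,2,
\]
where $s_1^*=0$ if $v_1=0$. For a bid that is $0$ with probability $q$ and $r$ otherwise, this recovers the threshold $(1+fq\ln(1-r/c))^+$ found in~\cite{AEN22}. If all bids are zero, then $\lambda=ce^{-1/f}$ and $\gamma/c=f-fe^{-1/f}$, which is their ratio for online matching with surplus supply.

\subsection{Tightness}
\label{sec:hardness}

We use the same random instance as~\cite{AEN22}.

\begin{example}\label{ex:kvv}
There are $m$ advertisers, each of demand $n$, who leave one at a time in a uniformly random order. Before each departure, a group of $fn$ queries arrives, adjacent to exactly the advertisers still present.
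\end{example}

Every outcome satisfies~\eqref{eqn:supply}, since we can give each group to the advertiser who leaves right after it.

\begin{theorem}\label{thm:hardness}
On Example~\ref{ex:kvv}, every randomized online algorithm has $\E[\gain]\le\gamma N+\gamma n$.
\end{theorem}

\begin{proof}
Let $\ell_i$ be the number of neighbors of query $i$, which is not random. Let $Z_i$ indicate that query $i$ goes to a contract. Given the algorithm's coins and everything it has seen when it assigns $i$, the advertiser who will leave last is uniform among these $\ell_i$ neighbors. That advertiser therefore receives query $i$ with probability $\E[Z_i]/\ell_i$. It receives at most $n$ queries, so
\[
\sum_i\E[Z_i]/\ell_i\le n.
\]
Multiplying this inequality by $\lambda m$ and using $N=mn$, we obtain
\[
\E[\gain]=\sum_i\E[Z_iV_i]\le\lambda N+\sum_i\E\Big[Z_i\Big(V_i-\frac{\lambda m}{\ell_i}\Big)\Big]\le\lambda N+fn\sum_{\ell=1}^mU\Big(\frac{\lambda m}{\ell}\Big).
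\]
The term $\ell=m$ contributes $fnU(\lambda)=\gamma n$. Since $U(\lambda/z)$ is non-negative and non-decreasing in $z$, the other terms contribute at most
\[
fN\int_0^1U(\lambda/z)\,dz=fN\,\E\int_0^1\Big(V-\frac\lambda z\Big)^+dz
=fN\,\E\Big[(V-\lambda)^+-\lambda\ln^+\frac V\lambda\Big]=(\gamma-\lambda)N.
\]
The total is at most $\lambda N+\gamma n+(\gamma-\lambda)N=\gamma N+\gamma n$.
\end{proof}

The bound holds on average over departure orders, so it holds for some fixed order. This proves Theorem~\ref{thm:main}(b).

\section{The Competitive Ratio}
\label{sec:ratio}

To pass from rewards to ratios, we show that $\opt/N$ is essentially the same on all instances. Choose $\theta\in[0,c]$ with $\Pr[V>\theta]\le1/f\le\Pr[V\ge\theta]$, and let $\goff=\theta+f\,\E[(V-\theta)^+]$.

\begin{lemma}\label{lem:opt}
On every instance, $0\le(b+\goff)N-\opt\le c\sum_a\sqrt{n_a}$. If $f>1$ and $d>1$, then $b+\goff>0$.
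\end{lemma}

\begin{proof}
Any allocation gives at most $N$ queries to contracts. Its gain is thus at most $\theta N+\sum_i(V_i-\theta)^+$, which has expectation $\goff N$.

For the other direction, mark each query independently: always if its value is above $\theta$, never if it is below $\theta$, and at random if it equals $\theta$, so that the overall probability is $1/f$. The marked queries have expected total value $\goff N$. Send each marked query $i$ independently to advertiser $a$ with probability $y_{ia}$. The number sent to $a$ is a sum of independent indicators with mean $n_a$, so its variance is at most $n_a$. Its expected excess over $n_a$ is therefore at most $\sqrt{n_a}$. Selling the excess queries to AdEx loses at most $c$ each.

Finally, $b+\goff=f\,\E[r]-c+f\,\E[(c-r)\mathbf 1_{\mathrm{marked}}]=f\,\E[r\mathbf 1_{\mathrm{unmarked}}]$. If $f>1$, the highest bid $r_d$ is unmarked with positive probability, and if $d>1$, then $r_d>0$.
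\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
On instances with all $n_a\ge n$, Lemma~\ref{lem:opt} puts $\opt/N$ within $c/\sqrt n$ of $b+\goff>0$. By part (a), Algorithm~\ref{alg:general} has expected reward at least $(b+\gamma-c/n)N$ on all such instances. By part (b) with $m=n$, whenever $fn$ is an integer,\footnote{There are arbitrarily large such $n$, because the number of queries $fN$ is an integer and so $f$ is rational.} every online algorithm has expected reward at most $(b+\gamma+\gamma/n)N$ on one of them. Letting $n\to\infty$, we see that Algorithm~\ref{alg:general} has competitive ratio
\[
\frac{b+\gamma}{b+\goff},
\]
and that no online algorithm has a larger one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEN22}
Melika Abolhassani, Hossein Esfandiari, Yasamin Nazari, Balasubramanian Sivan, Yifeng Teng, and Creighton Thomas.
Online allocation and display ads optimization with surplus supply.
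In \emph{WINE}, 2022. Numbering refers to arXiv:2107.06980.

\bibitem{BDK26}
Siddhartha Banerjee, Ramiro N. Deo-Campo Vuong, and Robert Kleinberg.
Water-filling is universally minimax optimal.
arXiv:2603.26893, 2026.

\bibitem{BJN07}
Niv Buchbinder, Kamal Jain, and Joseph Naor.
Online primal-dual algorithms for maximizing ad-auctions revenue.
In \emph{ESA}, 2007.

\bibitem{DJ12}
Nikhil R. Devanur and Kamal Jain.
Online matching with concave returns.
In \emph{STOC}, pages 137--144, 2012.

\bibitem{DJK13}
Nikhil R. Devanur, Kamal Jain, and Robert D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, pages 101--107, 2013.

\bibitem{EFFS21}
Alon Eden, Michal Feldman, Amos Fiat, and Kineret Segal.
An economics-based analysis of RANKING for online bipartite matching.
In \emph{SOSA}, 2021. arXiv:1804.06637.

\bibitem{FGL15}
Michal Feldman, Nick Gravin, and Brendan Lucier.
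Combinatorial auctions via posted prices.
In \emph{SODA}, 2015.

\bibitem{KU26}
Suho Kang and Rajan Udwani.
The power of flexible budgets in Adwords.
arXiv:2610.02479, 2026.

\bibitem{KVV90}
Richard M. Karp, Umesh V. Vazirani, and Vijay V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, pages 352--358, 1990.

\bibitem{MS20}
Will Ma and David Simchi-Levi.
Algorithms for online matching, assortment, and pricing with tight weight-dependent competitive ratios.
\emph{Operations Research}, 2020. arXiv:1905.04770.

\bibitem{NU26}
Rad Niazadeh and Rajan Udwani.
Modern primal-dual frameworks for prior-free online resource allocation.
arXiv:2606.15501, 2026.

\end{thebibliography}

\appendix

\section{Approximate Thresholds}
\label{app:finite}

Neither appendix is needed for Theorem~\ref{thm:main}. Here we show that the algorithm stays asymptotically optimal if its thresholds maximize $\lb_t$ for a large finite $t$. The functions $\lb_t/N$ converge uniformly to $\lb/N$, which is continuous on a compact set and has the unique maximizer $s^*$. Their maximizers therefore converge to $s^*$, and the following claim applies.

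\begin{claim}
If $|s_u-s_u^*|\le\delta$ for all $u$, then Algorithm~\ref{alg:general} with thresholds $s$ has
\[
\E[\gain]\ge\gamma N-c(d+1)|A|-c\,(d+1/p_d)\,\delta N.
\]
\end{claim}

\begin{proof}
In~\eqref{eqn:split}, the $i$-th utility becomes $Z_i(V_i-\phi(x_i))$, where $Z_i$ indicates that query $i$ goes to a contract. If $V_i=v_u$, this can fall short of $(V_i-\phi(x_i))^+$ in only two ways.
\begin{itemize}
\item If $s_u^*\le x_i<s_u$, the query is accepted and the shortfall is at most $c$. Each acceptance raises $\sr(a)$ by $1/n_a$, so this happens at most $\delta n_a+1$ times for each pair $(a,u)$.
\item If $s_u\le x_i<s_u^*$, the query is sold and the shortfall is $\phi(s_u^*)-\phi(x_i)$. By~\eqref{eqn:UL}, $L$ decreases at rate at least $fp_d/c$ on $(0,c)$, so this shortfall is at most $c\delta/(fp_d)$. It occurs at most $fN$ times.
\end{itemize}
The total shortfall is at most $cd(\delta N+|A|)+c\delta N/p_d$. The rest of the proof of Theorem~\ref{thm:positive} does not use the thresholds.
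\end{proof}

\section{Advertiser-dependent Penalties}
\label{app:penalties}

Suppose that advertiser $a$ has its own positive penalty $c_a\ge r_d$. The expected baseline reward is now $fN\,\E[r]-\sum_ac_an_a$, and giving a query to $a$ adds $c_a-r$ to the gain. Define $U_a$, $\phi_a$ and $\gamma_a$ as before, with $c_a$ in place of $c$. Let $\rho_a(x)=c_a-\phi_a(x)$, a reserve price that decreases to $\rho_a(1)=0$. The algorithm takes the neighbor $a$ with the largest reserve $\rho_a(\sr(a))$, and gives it the query if the bid is strictly below this reserve. Otherwise it sells the query.

\begin{theorem}
This algorithm has $\E[\gain]\ge\sum_a(\gamma_an_a-c_a)$ on every instance. Conversely, consider independent copies of Example~\ref{ex:kvv} presented one after another, one for each penalty and each with at least $m$ advertisers. On this instance, every online algorithm has $\E[\gain]\le(1+1/m)\sum_a\gamma_an_a$.
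\end{theorem}

\begin{proof}
A query given to $a$ at satisfaction ratio $x$ adds $c_a-r=\phi_a(x)+(\rho_a(x)-r)$, which is again a price plus a utility. The reserve that query $i$ faces is at least $\rho_a(k_a/n_a)$ for each of its neighbors $a$. Its expected utility, given the earlier bids, is a non-decreasing function of that reserve, and equals $U_a(\phi_a(x))$ at reserve $\rho_a(x)$. It is therefore at least $\sum_ay_{ia}U_a(\phi_a(k_a/n_a))$ in every run. Summing over $i$ and applying~\eqref{eqn:telescope} to each advertiser proves the guarantee. For the converse, apply Theorem~\ref{thm:hardness} to each copy, treating the other copies as part of the algorithm's coins.
\end{proof}

\end{document}
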